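# The Initial Treatment Identifies Survival Curves under Informative Switching without a Known Effect Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard instrumental variable corrections for informative treatment switching fix a scale for the treatment effect. They then either parametrize the effect or require the instrument to predict treatment throughout follow-up. We show that all three requirements can be dropped when the instrument is the initial treatment. Suppose that an unknown rule converts the survival curve under one sustained treatment into the curve under another. Suppose also that the rule is collapsible, preserves the ordering of prognoses, and is the same at a switch as at baseline. Then the initial treatment and one prognostic covariate identify the rule and the survival curve under every sustained treatment. Patients may switch repeatedly, in any direction and for unmeasured reasons. The model contains constant hazard differences and rank-preserving structural failure time models as special cases. We construct an explicit estimator that needs no smoothing or root finding. It is doubly robust, and with machine learning nuisance estimates it converges at the root-$n$ rate to a Gaussian process.

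## 1. Introduction

Treatment for a chronic disease seldom stays unchanged through follow-up. Patients move between therapies as their prognosis changes, and electronic health records often omit the reasons. Switching is then informative, with confounders that are unmeasured and vary over time. We ask how much must be assumed about the treatment effect to recover survival under sustained treatment when only the initial decision is unconfounded.

Intention-to-treat analyses depend on the switching pattern of the cohort. Analyses that exclude or censor switchers select on prognosis. Weighting removes this selection only if the reasons for switching are recorded (Robins and Finkelstein, 2000).

Instrumental variable (IV) methods replace that requirement with a model for the effect. The rank-preserving structural failure time model (RPSFTM) of Robins and Tsiatis (1991) uses a parametric acceleration of time. Structural cumulative survival models (SCSMs) use hazard differences (Seaman et al., 2020; Ying and Tchetgen Tchetgen, 2023; Michiels et al., 2025; Li et al., 2026). The difference may vary over follow-up, provided that the IV predicts treatment at every time. Liu et al. (2026) extended this approach to observational data by taking the initial treatment as the IV. Their doubly robust estimator, DRIVE, avoids pointwise relevance by assuming a constant hazard difference. Other approaches need time-varying instruments (Michael et al., 2024), completeness conditions (Beyhum et al., 2024), or a hidden Markov model for one-sided compliance (Wang et al., 2026).

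The closest identification idea comes from econometrics. Cellini et al. (2010) and Ferman and Tecchio (2023) recover dynamic effects from a single instrument by correcting each period with effects already found for shorter exposures; see also Angrist et al. (2025). Their recursions are linear, in discrete time, and for mean differences. Survival outcomes raise two further problems. Treatment can distort the time axis along which the recursion runs. Moreover, different effect scales give different corrections from the same data.

In this paper, we solve both problems by treating the scale as unknown and ordering the recursion by a clock that is itself estimated. Our contributions are as follows.

1. We formulate a nonparametric model that covers every collapsible, order-preserving effect scale.
2. We prove that the initial treatment globally identifies the sustained-treatment survival curves in this model. No relevance condition is needed after baseline.
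3. We give an explicit estimator and prove double robustness, uniform root-$n$ convergence and a Gaussian process limit.

Section 2 presents the model and the identification theorem. Section 3 describes the estimator, and Section 4 its large-sample theory. Section 5 gives examples, shows that the prognostic covariate cannot be omitted, and removes order preservation for one-way crossover. Section 6 discusses limitations. Proofs are in the Supplementary Materials.

## 2. Setting and identification

### 2.1. Notation for observed data

We observe $n$ independent, identically distributed subjects and suppress the subject index. Each has baseline covariates $L$, an initial treatment $Z=D_0$ in a finite set $\mathcal A$, and an event time $T$. Follow-up ends at $\tau$, and $X=T\wedge\tau$.

The subject switches at times $0<W_1<\dots<W_N<X$ to treatments $D_1,\dots,D_N$. We assume $N\le M$ for some finite $M$, and set $W_1=\infty$ if $N=0$. Let $H_0=(L,Z)$. On $\{N\ge k\}$, the recorded history $H_k$ consists of $H_{k-1}$, $W_k$, $D_k$ and any covariates recorded up to $W_k$.

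With censoring time $C$, we observe the history up to $X\wedge C$ and the indicator $\delta=1(C\ge X)$. Write $\pi_a(L)=P(Z=a\mid L)$ and $\kappa(s\mid Z,L)=P(C\ge s\mid Z,L)$.

### 2.2. Potential outcomes and effect model

Let $T(a)$ be the event time under sustained treatment $a$. Let $\mathcal V$ be a finite collection of subgroups defined by $L$, each with positive probability. They may overlap and may include the whole population. Our targets are

$$
S_{av}(t)=P\{T(a)>t\mid L\in v\},\qquad \Lambda_{av}=-\log S_{av},\qquad \Lambda_a=(\Lambda_{av})_{v\in\mathcal V}.
$$

Let $T^k$ be the event time had the subject followed their own treatment through the $k$th switch and then stayed on $D_k$. In particular, $T^0=T(Z)$.

A *specification* consists of a known scalar $\alpha_0$, a known vector $\alpha$, and known bounded vectors $\beta_k=\beta_k(H_k)$. For a $k$th switch from $a=D_{k-1}$ to $b=D_k$, define

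$$
\begin{gathered}
A_a(t)=\alpha_0t+\alpha^\top\Lambda_a(t),\qquad G_k=A_b^{-1}\circ A_a,\\
R_k(r)=\beta_k^\top\{\Lambda_b(G_k(r))-\Lambda_a(r)\}.
\end{gathered}\tag{1}
$$

We call $A_a$ the *clock* of treatment $a$, and $A_a(r)$ the *level* of the horizon $r$. Thus $G_k$ matches horizons of equal level. Our structural nested model is

$$
P(T^{k-1}>W_k+r\mid H_k)=e^{R_k(r)}\,P\{T^k>W_k+G_k(r)\mid H_k\}. \tag{2}
$$

It leaves the prognosis of switchers unspecified and only relates their two potential curves. Three specifications are of main interest.

| Scale | Subgroups | $A_a(t)$ | $\beta_k^\top\Lambda_a$ |
|---|---|---|---|
| Hazard difference | whole population | $t$ | $\Lambda_a$ |
| Quantile | whole population | $\Lambda_a(t)$ | $0$ |
| Unknown | $v=0,1$ | $\Lambda_{a1}(t)-\Lambda_{a0}(t)$ | $\Lambda_{a0}$ |

The first row allows a hazard difference that varies freely with time since the decision. The constant effect of DRIVE is the case $\Lambda_1(t)-\Lambda_0(t)=\theta t$. The second row allows an arbitrary quantile-to-quantile map, in the spirit of Lok et al. (2004) and Athey and Imbens (2006). The usual RPSFTM is the case of a linear map.

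The third row requires no choice of scale. To explain it, view a scale as a rule $\Gamma$ that converts a curve under $b$ into the curve under $a$. We formalize collapsibility as linearity, so that the rule is preserved by mixing over unmeasured prognosis. Order preservation means that one curve dominates another before conversion exactly when it does afterwards.

**Lemma 1 (Unknown scale).** *Suppose that $\Lambda_{a1}-\Lambda_{a0}$ is continuous and strictly increasing for each $a$. Fix $a\ne b$. Let $\Gamma:C[0,t_b]\to C[0,t_a]$ be a linear bijection such that $\Gamma f\ge0$ if and only if $f\ge0$. Suppose that $\Gamma S_{bv}=S_{av}$ for $v=0,1$. Suppose also that, at each switch from $a$ to $b$, $\Gamma$ maps $P(T^k>W_k+\cdot\mid H_k)$ to $P(T^{k-1}>W_k+\cdot\mid H_k)$. Then (2) holds at these switches for $r\le t_a$, with the third specification.*

Letting $\beta_k$ depend on $H_k$ also permits measured effect modification. For example, a switch after a relapse can be referred to initiators with a recent relapse.

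### 2.3. Assumptions and identification through a Volterra equation

**Assumption 1 (Causal setting).** The following hold for some $c>0$.

(i) **Consistency.** On $\{N\ge k\}$, both $T^{k-1}$ and $T^k$ exceed $W_k$. Also $T^N\wedge\tau=X$.

(ii) **Independence.** $Z\perp\!\!\!\perp T(a)\mid L$ for each $a$.

(iii) **Non-informative censoring.** Given $(Z,L)$, $C$ is independent of the uncensored history.

(iv) **Positivity.** Each of $\pi_a(L)$, $\kappa(\tau\mid Z,L)$ and $P(T>\tau\mid Z,L)$ is at least $c$.

(v) **Bounded hazards.** Each $\Lambda_{av}$ is Lipschitz on $[0,\tau]$. For $k\ge0$, on $\{N\ge k\}$, the measure $P(N=k,\ T\in ds\mid H_k)$ has a density $f_k(s\mid H_k)\le1/c$ on $[0,\tau)$.

(vi) **Clocks and horizon.** We have $A_a'\ge c$ almost everywhere on $[0,\tau]$. A level $0<\bar p\le\min_aA_a(\tau)$ is fixed such that
$$\tau_0:=\int_0^{\bar p}\max_a(A_a^{-1})'(p)\,dp<\tau .$$
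Put $I_a=[0,A_a^{-1}(\bar p)]$.

(vii) **Effect model.** Almost surely on $\{N\ge k\}$, equation (2) holds for all $r\in I_{D_{k-1}}$.

The density condition in (v) holds if the hazard given the recorded history is bounded. For the unknown scale, the first part of (vi) says that subgroup 1 has a higher hazard than subgroup 0 under each treatment. This is what we mean by a prognostic covariate. The second part keeps all matched horizons within follow-up. No assumption requires $Z$ to predict later treatment, or requires anyone to stay on their initial treatment.

We now construct an outcome that corrects for switching. Extend the maps in (1) by $G_k(r)=r$ and $R_k(r)=0$ for $r\le0$. Starting from $\sigma_0=t$ and $Y_0=0$, set

$$
r_k=\sigma_{k-1}-W_k,\qquad \sigma_k=W_k+G_k(r_k),\qquad Y_k=Y_{k-1}+R_k(r_k), \tag{3}
$$

and define

$$
\varphi_t(\Lambda)=e^{Y_N}1(X>\sigma_N).
$$

Each switch moves the time that the subject must outlive and changes the subject's weight. For a constant hazard difference, a survivor's weight is $\exp\{\theta(\text{time treated by }t)-\theta Zt\}$. Up to the last factor, this is the weight used by DRIVE.

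**Lemma 2.** *Under Assumption 1, for $t\in I_a$ we have $\sigma_k\le\tau_0$ on $\{Z=a,N\ge k\}$, and*

$$
E\{\varphi_t(\Lambda)\mid L,Z=a\}=\mu_a(t\mid L):=P\{T(a)>t\mid L\}.
$$

Define the weights

$$
\nu_v=\frac{1(L\in v)}{P(L\in v)},\qquad \omega_{av}=\frac{\nu_v\,1(Z=a)\,\delta}{\pi_a(L)\,\kappa(X\mid Z,L)}.
$$

Lemma 2 gives

$$
\Lambda_{av}(t)=-\log E\{\omega_{av}\varphi_t(\Lambda)\},\qquad t\in I_a. \tag{4}
$$

The unknown curves occur on both sides of (4), including inside inverses and indicators. Nevertheless, the equation determines them.

**Theorem 1 (Identification).** *Any two causal laws that satisfy Assumption 1 with the same specification and $\bar p$, and generate the same observed law, have the same intervals $I_a$ and the same curves $S_{av}$ on $I_a$. In particular, when Assumption 1(vii) is supplied by Lemma 1, the curves are identified without knowledge of $\Gamma$, and the conversion rule is identified on $I_a$.*

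The key is that every subject spends a positive time on the initial treatment. At level $p$, a subject's corrected outcome therefore involves the curves only at levels up to $p-cW_1$. Later switches can lengthen the horizon, but cannot raise its level. Ordered by level, (4) is a nonlinear Volterra equation of the second kind. The proof is in Section S2.

## 3. Estimation and inference methods

### 3.1. Recursive estimation

Let $\mathbb P_n$ denote the sample average. Obtain $\hat\nu_v$ and $\hat\omega_{av}$ by substituting the sample proportion of $v$ and estimators $\hat\pi$ and $\hat\kappa$. For an outcome $\varphi$, the augmented weighted mean (Robins et al., 1994) is

$$
\hat\Phi_{av}(t;\varphi)=\mathbb P_n\big[\hat\omega_{av}\{\varphi-\hat\mu_a(t\mid L)\}+\hat\nu_v\hat\mu_a(t\mid L)\big].
$$

We tabulate $\hat\Lambda$ on a grid of mesh $\Delta=1/n$. Write $\lfloor r\rfloor$ for the largest grid point not exceeding $r$, and put $\ell(x)=-\log\max(x,\Delta)$. The estimated clock is the running maximum

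$$
\hat A_a(t)=\max_{s\le t}\{\alpha_0s+\alpha^\top\hat\Lambda_a(s)\},
$$

with $s$ ranging over the grid. For a switch from $a$ to $b$ and $r>0$, put

$$
\hat G_k(r)=\min\{s:\hat A_b(s)\ge\hat A_a(\lfloor r\rfloor)\},\qquad
\hat R_k(r)=\beta_k^\top\{\hat\Lambda_b(\hat G_k(r))-\hat\Lambda_a(\lfloor r\rfloor)\}.
$$

Let $\hat\varphi_t$ be the corrected outcome obtained by using these maps in (3).

> **Algorithm 1.** Fix $p^*\in(0,\bar p)$. Set $\hat t_a=0$ and $\hat\Lambda_a(0)=0$ for all $a$. While $\min_a\hat A_a(\hat t_a)<p^*$ and $\max_a\hat t_a<\tau$:
>
> 1. Choose a treatment $a$ with the smallest $\hat A_a(\hat t_a)$, and put $t=\hat t_a+\Delta$.
> 2. Set $\hat\Lambda_{av}(t)=\ell\{\hat\Phi_{av}(t;\hat\varphi_t)\}$ for every $v$, and set $\hat t_a=t$.

Between grid points, set $\hat\Lambda(t)=\hat\Lambda(\lfloor t\rfloor)$. Entries are never revised, so $p^*$ only determines where to stop.

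**Remark 1.** Step 2 uses only entries that are already computed. Because $W_1>0$, we have $\lfloor t-W_1\rfloor\le\hat t_a$. The estimated level at the first switch is therefore at most $\hat A_a(\hat t_a)$, which every clock has reached. At the next switch, the remaining horizon is strictly smaller than the grid point just returned by $\hat G_k$. By minimality of that point, the estimated level decreases. The same argument applies at each later switch.

### 3.2. Machine learning and confidence intervals

The functions $\pi_a$ and $\mu_a$ may be estimated by machine learning with cross-fitting (Chernozhukov et al., 2018). By Lemma 2, $\mu_a$ is the regression of the corrected outcome among all initiators of $a$. No subgroup of non-switchers is needed, and a preliminary run with $\hat\mu\equiv1$ on the training folds supplies estimated outcomes.

For inference, divide the sample into a fixed number $J\ge2$ of equal blocks and run the whole procedure in each. Under Theorem 3 below, the block estimates are independent and asymptotically normal with equal variances. If that variance is positive, the $t$ interval with $J-1$ degrees of freedom is asymptotically exact (cf. Ibragimov and Müller, 2010).

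## 4. Theoretical Results

### 4.1. Convergence rate and double robustness

Let $\|\hat\pi-\pi\|$ and $\|\hat\mu-\mu\|$ denote $L^2(P_L)$ errors, maximized over treatments and folds and, for $\mu_a$, over $t\in I_a$.

**Assumption 2 (Nuisance estimation).** The estimators $\hat\pi$ and $\hat\mu$ are cross-fitted over a fixed number of equal folds. We have $c\le\hat\pi_a\le1$, and $\hat\mu_a(\cdot\mid L)$ is a survival function equal to one at zero. For a deterministic $\rho_n\to0$,

$$
\|\hat\pi-\pi\|\,\|\hat\mu-\mu\|+\|\hat\kappa-\kappa\|_\infty=O_p(\rho_n).
$$

**Theorem 2.** *Under Assumptions 1 and 2, $\hat t_a\to A_a^{-1}(p^*)$ in probability, and*

$$
\max_{a,v}\sup_{t\le\hat t_a}|\hat\Lambda_{av}(t)-\Lambda_{av}(t)|=O_p(n^{-1/2}+\rho_n).
$$

Given consistent censoring weights, the estimator is thus consistent if either $\hat\pi$ or $\hat\mu$ is. In a randomized trial with known censoring law, its rate is $n^{-1/2}$, as it would be without switching. The theorem allows switches at scheduled visits or in continuous time.

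### 4.2. Asymptotic normality

**Assumption 3 (Regularity for inference).**

(i) **Smoothness.** Each $\Lambda_{av}$ is continuously differentiable. For $k\ge1$, the measure $P(N\ge k,\ W_k\in dw\mid H_{k-1})$ has no atoms, and $f_k(\cdot\mid H_k)$ is continuous on $(W_k,\tau)$.

(ii) **Rates.** $\|\hat\pi-\pi\|_\infty+\|\hat\mu-\mu\|+\sqrt n\,\|\hat\pi-\pi\|\,\|\hat\mu-\mu\|=o_p(1)$.

(iii) **Censoring.** Either $\hat\kappa=\kappa$ is known, or $\kappa$ is continuous on $[0,\tau]$ and free of $L$, and $\hat\kappa$ is the Kaplan–Meier estimator within levels of $Z$.

Define the error of the oracle estimator that knows the true conversion maps:

$$
\zeta_{n,av}(t)=\sqrt n\,\big[\ell\{\hat\Phi_{av}(t;\varphi_t(\Lambda))\}-\Lambda_{av}(t)\big].
$$

Let $\mathcal K$ be the derivative of the right side of (4) with respect to $\Lambda$, given explicitly in (S6).

**Theorem 3.** *Under Assumptions 1–3, $\zeta_n$ converges weakly to a centered Gaussian process $\zeta$ with continuous paths. The operator $\mathrm{Id}-\mathcal K$ has a bounded inverse, and*

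$$
\sqrt n(\hat\Lambda-\Lambda)=(\mathrm{Id}-\mathcal K)^{-1}\zeta_n+o_p(1)
$$

*uniformly over $a$, $v$ and $t\le\hat t_a$. Hence, for every $p<p^*$, $\sqrt n(\hat\Lambda-\Lambda)$ converges weakly to $(\mathrm{Id}-\mathcal K)^{-1}\zeta$ in the supremum norm over $\{(a,v,t):A_a(t)\le p\}$.*

Invertibility of the derivative is usually assumed in IV estimation. Here it follows from $W_1>0$. The main difficulty in the proof is that the estimated curves are step functions placed inside indicators. We compare the algorithm with finitely many smooth deterministic perturbations of the truth, which avoids entropy conditions on the estimated maps. Details are in Sections S3 and S4.

## 5. Examples

### 5.1. A latent disease process

Let $x_a$ be any increasing bijections of $[0,\infty)$. Let $g_a$ be any continuous, nonnegative, nondecreasing functions. A subject has an unobserved reserve $U(t)$ and fails when it reaches zero. On treatment $a$, the quantity $x_a(U(t))$ falls at unit speed. In addition, Poisson shocks with marks at most $u$ arrive at rate $g_a(u)$, and a shock with mark $u$ resets the reserve to $U\wedge u$. Switching may depend in any way on the past of $U$.

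To survive a further $x_a(p)$ on treatment $a$, a subject must have $U>p$. The subject must also avoid, at each elapsed time $s$, shocks with marks at most $x_a^{-1}(x_a(p)-s)$. Given the past, this has probability

$$
1(U>p)\exp\Big\{-\int_0^pg_a\,dx_a\Big\}.
$$

Only the exponential factor depends on $a$, and it does not depend on the subject. Hence one rule of the type in Lemma 1 applies at baseline and at every switch. In this example the confounder is affected by earlier treatment. Treatment changes both the speed of progression and the risk of shocks, by amounts that vary with disease stage.

### 5.2. The prognostic covariate cannot be omitted

Consider a randomized trial with no covariates and $\tau=5$. Nobody leaves treatment 1, and every surviving control switches to it at time 1.

In a first causal law, $\Lambda_0(t)=t+t^2$ and treatment doubles remaining life. The quantile specification holds, with $\Lambda_1(t)=t/2+t^2/4$. The observed cumulative hazard over the first $r$ units after switching is $r+\Lambda_1(r)$.

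In a second law, keep all observed data and $\Lambda_1$ unchanged. Give the controls the untreated cumulative hazard defined by

$$
\Lambda_0^*=\Lambda_0\ \text{ on }[0,1],\qquad \Lambda_0^*(1+r)=2+r+\Lambda_0^*(r).
$$

This function is increasing and Lipschitz on $[0,\tau]$. The untreated cumulative hazard of switchers is now $r+\Lambda_0^*(r)$, so the hazard difference specification holds.

Each law satisfies Assumption 1 for its own specification, with $I_0=[0,2]$. Each has a common collapsible, order-preserving rule. Yet $\Lambda_0(t)-\Lambda_0^*(t)=t-1$ on $[1,2]$, so untreated survival at time 2 differs by a factor of $e$. Without a prognostic covariate, an unknown scale can therefore leave the curves unidentified.

### 5.3. One-way crossover without order preservation

When switching goes only from treatment 0 to treatment 1, a similar argument allows unrestricted effect modification by a finite latent state. Let $U(t)\in\{1,\dots,d\}$. Suppose there are survival functions $s_a(\cdot\mid u)$ such that, for $a=0,1$,

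$$
\begin{aligned}
P\{T(a)>r\mid L,U(0)\}&=s_a\{r\mid U(0)\},\\
P\{T^a>W_1+r\mid H_1,U(W_1)\}&=s_a\{r\mid U(W_1)\}\quad\text{on }\{N=1\}.
\end{aligned}\tag{5}
$$

This holds for a time-homogeneous Markov disease process with arbitrary treatment-specific generators, when switching occurs at a stopping time.

**Proposition 1.** *Assume (5) and Assumption 1(i)–(iv). Suppose there are $d$ subgroups and horizons $0<t_1<\dots<t_d<\tau$ for which $\Sigma=(S_{1v}(t_j))_{v,j}$ is invertible. Then $S_0=(S_{0v})_v$ is the unique bounded measurable solution on $[0,\tau-t_d]$ of*

$$
S_0(t)=B(t)+\int_{(0,t)}Q(dw)\,\Sigma^{-1}S_0(t-w),
$$

*where $B_v(t)=E\{\omega_{0v}1(X>t,\ W_1\ge t)\}$ and $Q_{vj}(dw)=E\{\omega_{0v}1(W_1\in dw,\ X>w+t_j)\}$.*

The matrix $\Sigma$ is identified from initiators of treatment 1, so $S_0$ is identified. The matrix inversion is that of Miao et al. (2018), with survival after the switch serving as the outcome proxy.

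## 6. Discussion

The initial treatment can identify entire survival curves, and with a prognostic covariate it also identifies the scale of the effect. Neither the unknown scale nor the informative switching changes the rate of convergence.

The substantive assumption is that the rule relating two potential curves is the same at a switch as at baseline. It excludes effects that depend on time since study entry in its own right. Our model therefore does not contain the time-varying SCSM of Ying and Tchetgen Tchetgen (2023). It also restricts the effect of treatment that a subject gives up, which the SCSM leaves free. Noncollapsible rules, such as a common conditional hazard ratio, are not covered.

The constants in our bounds grow with the horizon, with early switching, and as the covariate becomes less prognostic. We have not proved efficiency or studied finite-sample performance. Inference with machine learning estimates of covariate-dependent censoring would require a further augmentation term.

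## Supplementary Materials

We write $\varphi_t=\varphi_t(\Lambda)$. The symbol $\lesssim$ hides constants that do not depend on $n$, $t$, or the quantities $h$, $\eta$ and $\lambda$ introduced below.

### S1. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* The first step is the classical Banach–Stone argument. Both $\Gamma$ and its inverse are positive, hence bounded. The adjoint is therefore a linear bijection between the cones of nonnegative measures. It preserves extreme rays, which are generated by point masses. Thus $(\Gamma f)(r)=w(r)f(g(r))$ for some $g$ and some $w>0$.

Taking the ratio of the equations $S_{av}(r)=w(r)S_{bv}(g(r))$ for $v=0,1$ gives $A_a(r)=A_b(g(r))$. Hence $g=G_k$. The equation for $v=0$ then gives $w=e^{R_k}$. ∎

*Proof of Lemma 2.* Put $x_a=A_a^{-1}$ and $p_0=A_a(t)$. As long as $r_k>0$, put $p_k=A_{D_{k-1}}(r_k)$. With $W_0=0$, recursion (3) gives

$$
W_k-W_{k-1}=x_{D_{k-1}}(p_{k-1})-x_{D_{k-1}}(p_k),\qquad \sigma_k-W_k=x_{D_k}(p_k).
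$$

So the levels decrease and $r_k\in I_{D_{k-1}}$. Summing these identities gives $\sigma_k\le\int_0^{p_0}\max_bx_b'\le\tau_0$. Once $r_k\le0$, neither $\sigma_k$ nor $Y_k$ changes again.

Let $V_k=e^{Y_k}1(T^k>\sigma_k)$ for $k\le N$, and $V_k=V_N$ for $k>N$. Then $V_k=V_{k-1}$ if $N<k$. By consistency, the same holds if $N\ge k$ and $r_k\le0$. If $N\ge k$ and $r_k>0$, apply (2) at the $H_k$-measurable horizon $r_k$ to get $E(V_k-V_{k-1}\mid H_k)=0$.

Therefore $E(V_M\mid L,Z=a)=E(V_0\mid L,Z=a)=\mu_a(t\mid L)$, where the last equality uses independence. Since $\sigma_N<\tau$, consistency gives $V_M=\varphi_t$. ∎

### S2. Stability and proof of Theorem 1

Extend $\Lambda$ by $\Lambda(t)=t\Lambda(\tau)/\tau$ for $t>\tau$. A *reference* is $\Lambda^\circ=\Lambda+\varepsilon_nh$, where $\varepsilon_n\to0$ is deterministic and $h$ is a fixed Lipschitz function with $h(0)=0$. A superscript $\circ$ marks quantities computed from $\Lambda^\circ$ by (1) and (3), without rounding.

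Decrease $c$ once, so that for every reference and all large $n$, both $\Lambda^\circ_{av}$ and $A_a^\circ$ are $1/c$-Lipschitz and $(A_a^\circ)'\ge c$. Then $G_k^\circ$ and $R_k^\circ$ have Lipschitz constants $\lesssim1$ on $\mathbb R$. Uniformly over subjects and $t\in I_Z$,

$$
|Y_k^\circ|\lesssim1,\qquad |\sigma_k^\circ-\sigma_k|+|Y_k^\circ-Y_k|=O(|\varepsilon_n|). \tag{S1}
$$

Let $\gamma$ be $H_1$-measurable with $0\le\gamma\le(\tau-\tau_0)/2$. For $t\in I_a$ and large $n$, we have $\sigma_k^\circ+\gamma<\tau$ on $\{Z=a,N\ge k\}$. Conditioning on $H_k$ for $k=1,\dots,M$ and using Assumption 1(v) gives

$$
P(Z=a,\ N\ge1,\ |X-\sigma_N^\circ|\le\gamma)\le\frac{2M}{c}E\{\gamma1(N\ge1)\}. \tag{S2}
$$

Finally, $W_1>0$ and dominated convergence imply

$$
m(\lambda):=E\{e^{-\lambda cW_1}1(N\ge1)\}\to0\quad\text{as }\lambda\to\infty.
$$

**Lemma 3 (Stability).** *Under Assumptions 1 and 2 there is a constant $c_*$, independent of $h$, with the following property. Let $\eta=\eta_n\to0$ be deterministic, with $n\eta/\log n\to\infty$. Outside an event of probability tending to zero, the condition*

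$$
\big|\ell\{\hat\Phi_{av}(t;\varphi_t^\circ)\}-\Lambda_{av}^\circ(t)\big|\le\eta/2
\quad\text{for all }a,v\text{ and grid points }t\in I_a \tag{S3}
$$

*implies that $A_a(\hat t_a)=p^*+o(1)$ and that $|\hat\Lambda_{av}-\Lambda^\circ_{av}|\le c_*\eta$ at every computed point.*

*Proof.* Put $e(p)=\eta\exp(\lambda p)$ and $\bar e=e(\tau/c)$. The constant $\lambda$ will be fixed below, so $\bar e\to0$. We show by induction over the steps of the algorithm that each computed entry $(a,t)$ satisfies

$$
t\in I_a,\qquad \max_v|\hat\Lambda_{av}(t)-\Lambda^\circ_{av}(t)|\le e(A_a^\circ(t)). \tag{S4}
$$

This holds at $t=0$. Because $A_a^\circ$ and $e$ are increasing, (S4) for all computed entries implies

$$
|\hat A_a(t)-A_a^\circ(t)|\le\|\alpha\|_1\,e(A_a^\circ(t)). \tag{S5}
$$

Suppose that $(a,t)$ is the next entry, and put $p=A_a^\circ(t)$. Since $\hat A_a(t-\Delta)<p^*$, (S5) gives $A_a(t)\le p^*+o(1)<\bar p$. Hence $t\in I_a$.

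*Step 1: the entries used lie at lower levels.* Consider a subject with $Z=a$. If $W_1\ge t$, then $\hat\varphi_t=\varphi_t^\circ$. Otherwise put $q=\hat A_a(\lfloor t-W_1\rfloor)\ge0$. By Remark 1, every entry $(b,s)$ used for this subject has $s=0$ or $\hat A_b(s-\Delta)\le q$. Applying (S5) twice gives

$$
A_b^\circ(s)\le A_a^\circ(t-W_1)+2\|\alpha\|_1\bar e+\Delta/c\le p-cW_1+o(1).
$$

For large $n$, the bound in (S4) at each such entry is therefore at most

$$
e_1:=2e(p)\exp(-\lambda cW_1).
$$

*Step 2: the error in the corrected outcome.* Consider a switch from $b$ to $b'$ with estimated remaining horizon $r>0$. Put $u=\hat A_b(\lfloor r\rfloor)$ and $s=\hat G_k(r)$. By (S5),

$$
|u-A_b^\circ(r)|\le\|\alpha\|_1e_1+\Delta/c.
$$

We have $\hat A_{b'}(s)\ge u\ge0$, and either $s=0$ or $\hat A_{b'}(s-\Delta)<u$. So the same bound holds for $|A_{b'}^\circ(s)-u|$. The Lipschitz bounds and (S4) now give

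$$
|\hat G_k(r)-G_k^\circ(r)|+|\hat R_k(r)-R_k^\circ(r)|\lesssim e_1+\Delta.
$$

For $r\le0$ the left side is zero. These errors pass through at most $M$ Lipschitz reference maps. Hence, for a constant $c_1\lesssim1$,

$$
|\hat\sigma_N-\sigma_N^\circ|+|\hat Y_N-Y_N^\circ|\le\gamma:=c_1\{e(p)\exp(-\lambda cW_1)+\Delta\}.
$$

It follows that

$$
1(Z=a)|\hat\varphi_t-\varphi_t^\circ|\lesssim\xi_{a,t}:=1(Z=a,\ N\ge1)\{\gamma+1(|X-\sigma_N^\circ|\le\gamma)\}.
$$

*Step 3: averaging.* The variable $\xi_{a,t}$ is a fixed function of one subject's uncensored data. It does not involve any estimate. By (S2),

$$
E\xi_{a,t}\lesssim m(\lambda)e(p)+\Delta.
$$

For fixed $\lambda$, these variables are bounded and have variance $O(\eta)$. Bernstein's inequality gives, for each $x>0$, a constant $c_x>0$ such that

$$
P\{|\mathbb P_n\xi_{a,t}-E\xi_{a,t}|>x\eta\}\le2\exp(-c_xn\eta).
$$

There are $O(n)$ pairs $(a,t)$. So the maximum of these deviations, which does not depend on the run of the algorithm, is $o_p(\eta)$.

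*Step 4: closing the induction.* With probability tending to one, all weights satisfy $\hat\omega_{av}\lesssim1$. Condition (S3) keeps $\hat\Phi_{av}(t;\varphi_t^\circ)$ away from zero, so $\ell$ has Lipschitz constant $\lesssim1$ near it. Since $\Delta=o(\eta)$,

$$
|\hat\Lambda_{av}(t)-\Lambda_{av}^\circ(t)|\le\eta/2+c_2m(\lambda)e(p)+o_p(\eta).
$$

Here $c_2$ does not depend on $\lambda$ or $h$, and the remainder is common to all steps. Fix $\lambda$ so that $c_2m(\lambda)\le1/4$. When the remainder is at most $\eta/4$, the right side is at most $e(p)$. This proves (S4), and we take $c_*=\exp(\lambda\tau/c)$.

All computed times lie in $I_a\subset[0,\tau)$, so the algorithm stops with $\hat A_a(\hat t_a-\Delta)<p^*\le\hat A_a(\hat t_a)$ for every $a$. By (S5), $A_a(\hat t_a)=p^*+o(1)$. ∎

*Proof of Theorem 1.* The observed law determines $\pi$. By independent censoring and positivity, it also determines $\kappa$ on $[0,\tau]$. Run Algorithm 1 with $E(\omega_{av}\varphi)$ in place of $\hat\Phi_{av}(t;\varphi)$, and let $\Delta\to0$. The output depends only on the observed law, the specification, $p^*$ and $\Delta$.

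Take $h=0$ and $\eta=\sqrt\Delta$. By (4), the left side of (S3) is zero for small $\Delta$. The proof of Lemma 3 applies with no sampling error. Thus $\hat t_a\to A_a^{-1}(p^*)$, and the output converges uniformly to $\Lambda$ on the computed range. This holds under both causal laws, so their limits agree. Now let $p^*\uparrow\bar p$ and use continuity. The conversion maps are then determined by (1). ∎

### S3. The oracle estimator and proof of Theorem 2

Write $\mathbb G_n=\sqrt n(\mathbb P_n-P)$. We use two standard results.

First, a uniformly bounded class with polynomial $L^2$ bracketing numbers is Donsker. If its members have $L^2$ norm at most $x\le1$, then

$$
E\sup_f|\mathbb G_nf|\lesssim x\sqrt{\log(2/x)}+n^{-1/2}\log(2/x)
$$

(van der Vaart, 1998, Theorem 19.5 and Lemma 19.36).

Second, for a continuous survival function, the Kaplan–Meier estimator is uniformly asymptotically linear on an interval with positive at-risk probability at its endpoint. Its normalized error has a continuous Gaussian limit (Breslow and Crowley, 1974; Lo and Singh, 1986).

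**Lemma 4.** *Under Assumptions 1 and 2, $\hat\Phi_{av}(t;\varphi_t)-S_{av}(t)=O_p(n^{-1/2}+\rho_n)$ uniformly on $I_a$. Under Assumption 3 as well, $\zeta_n$ converges weakly to a centered Gaussian process with continuous paths vanishing at zero.*

*Proof.* First suppose that $\hat\kappa=\kappa$. The oracle estimator is the sample mean within subgroup $v$ of

$$
\hat\psi_t=\hat\mu_a(t\mid L)+\frac{1(Z=a)\delta}{\hat\pi_a(L)\kappa(X\mid Z,L)}\{\varphi_t-\hat\mu_a(t\mid L)\}.
$$

Let $\psi_t$ be the same expression with the true nuisance functions. Condition on the training sample for a fold. Lemma 2 gives

$$
E(\hat\psi_t\mid L)-\mu_a=(\hat\mu_a-\mu_a)(1-\pi_a/\hat\pi_a).
$$

So the bias is $\lesssim\|\hat\pi-\pi\|\,\|\hat\mu-\mu\|$.

The functions $\mu_a(t\mid L)$, $\hat\mu_a(t\mid L)$ and $1(X>\sigma_N)$ are bounded and monotone in $t$. The function $e^{Y_N}$ is bounded and uniformly Lipschitz in $t$. Sums and products of these classes with bounded multipliers have polynomial bracketing numbers, uniformly over training samples. The sampling error is therefore $O_p(n^{-1/2})$, uniformly in $t$. Estimating $\kappa$ adds $O_p(\|\hat\kappa-\kappa\|_\infty)$, which proves the first claim.

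Under Assumption 3, $\sup_t\|\hat\psi_t-\psi_t\|_{L^2}=o_p(1)$. For known $\kappa$, the maximal inequality applied in each fold gives

$$
\sqrt n\{\hat\Phi_{av}(t;\varphi_t)-S_{av}(t)\}=\mathbb G_n[\nu_v\{\psi_t-S_{av}(t)\}]+o_p(1)
$$

uniformly in $t$. The class on the right is Donsker. It is $L^2$-continuous in $t$: for $\varphi_t$ this follows from Assumption 1(v), and for $\nu_v\mu_a$ from monotonicity and continuity of $S_{av}$. Its member at $t=0$ is zero. Thus the Gaussian limit is continuous and vanishes at zero.

For the Kaplan–Meier estimator, put $g_n=\kappa/\hat\kappa-1$. The additional term is $\mathcal B_n(t,g_n)$, where

$$
\mathcal B_n(t,g)=\mathbb P_n[\hat\nu_v\{\hat\psi_t-\hat\mu_a(t\mid L)\}g(X,Z)].
$$

For each fixed bounded $g$, the same bracketing bound shows uniform convergence in probability to

$$
\mathcal B(t,g)=E[\omega_{av}\{\varphi_t-\mu_a(t\mid L)\}g(X,Z)].
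$$

Both maps are linear and uniformly bounded in $g$, and $\sqrt ng_n$ is asymptotically tight. Approximating by a finite net gives $\mathcal B_n(t,g_n)=\mathcal B(t,g_n)+o_p(n^{-1/2})$ uniformly. This term is asymptotically linear, continuous in $t$, and zero at $t=0$. Joint convergence and the delta method complete the proof. ∎

*Proof of Theorem 2.* Apply Lemma 3 with $h=0$ and $\eta=x(n^{-1/2}+\rho_n)$. By Lemma 4, the lower limit of the probability of (S3) tends to one as the constant $x$ increases. Passing from grid points to all times adds $O(1/n)$. ∎

### S4. Proof of Theorem 3

*Step 1: the operator.* Let $h=(h_{av})$ be bounded and Borel on the intervals $I_a$. For a switch from $a$ to $b$ and $r>0$, define

$$
\begin{aligned}
\dot G_k(r)&=\frac{\alpha^\top\{h_a(r)-h_b(G_k(r))\}}{A_b'(G_k(r))},\\
\dot R_k(r)&=\beta_k^\top\{h_b(G_k(r))-h_a(r)+\Lambda_b'(G_k(r))\dot G_k(r)\}.
\end{aligned}
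$$

For $r\le0$, put $\dot G_k=\dot R_k=R_k'=0$ and $G_k'=1$. Starting from $\dot\sigma_0=\dot Y_0=0$, let

$$
\dot\sigma_k=G_k'(r_k)\dot\sigma_{k-1}+\dot G_k(r_k),\qquad
\dot Y_k=\dot Y_{k-1}+R_k'(r_k)\dot\sigma_{k-1}+\dot R_k(r_k).
$$

Put $F_k(s)=P(N=k,\ X>s\mid H_k)$, and take $f_k(s\mid H_k)=0$ for $s\le W_k$. Define

$$
(\mathcal Kh)_{av}(t)=\frac1{S_{av}(t)}\sum_{k=1}^ME\left[\frac{\nu_v1(Z=a,\ N\ge k)}{\pi_a(L)}e^{Y_k}\big\{\dot\sigma_kf_k(\sigma_k\mid H_k)-\dot Y_kF_k(\sigma_k)\big\}\right]. \tag{S6}
$$

Consider the norm

$$
\|h\|_\lambda=\max_{a,v}\sup_{t\in I_a}e^{-\lambda A_a(t)}|h_{av}(t)|,
$$

which is equivalent to the supremum norm. In (S6), $h$ is evaluated only at levels up to $A_a(t)-cW_1$, with bounded coefficients. Hence $\|\mathcal Kh\|_\lambda\lesssim m(\lambda)\|h\|_\lambda$. For large $\lambda$ the operator norm is below one, so $(\mathrm{Id}-\mathcal K)^{-1}=\sum_{j\ge0}\mathcal K^j$ is bounded.

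*Step 2: differentiation.* Let $h$ be continuously differentiable and Lipschitz, with $h(0)=0$. We claim that, uniformly on $I_a$,

$$
E[\omega_{av}\{\varphi_t(\Lambda+\varepsilon h)-\varphi_t\}]=-\varepsilon S_{av}(t)(\mathcal Kh)_{av}(t)+o(\varepsilon). \tag{S7}
$$

Integrate out censoring and condition on $H_k$. Apart from its baseline weight, the contribution of $\{N=k\}$ is $e^{Y_k}F_k(\sigma_k)$. For $k=0$ it does not depend on $\varepsilon$.

Fix $t$. Since $\sigma_{k-1}$ is $H_{k-1}$-measurable, Assumption 3(i) gives $r_k\ne0$ almost surely. Consequently $\sigma_k\ne W_k$. By the implicit function theorem and continuity of $f_k$, the perturbed contribution is almost surely continuously differentiable in $(\varepsilon,t')$ near $(0,t)$. Its derivative in $\varepsilon$ at that point is

$$
e^{Y_k}\{\dot Y_kF_k(\sigma_k)-\dot\sigma_kf_k(\sigma_k\mid H_k)\}.
$$

Its difference quotients are bounded, by (S1) and the bound on $f_k$. Dominated convergence therefore gives convergence of their expectations along every sequence $(\varepsilon_j,t_j)\to(0,t)$. On a compact interval, this implies uniform convergence and continuity of the limit, proving (S7).

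Let $C_0$ be the space of continuous $h$ vanishing at zero. We have shown that $\mathcal Kh\in C_0$ for a dense set of $h\in C_0$. Thus $\mathcal K$ preserves $C_0$, and $\mathrm{Id}-\mathcal K$ is an isomorphism of $C_0$.

*Step 3: the empirical equation at a smooth perturbation.* For such an $h$, take $\Lambda^\circ=\Lambda+n^{-1/2}h$. By (S1) and (S2), the bounded variable $1(Z=a)|\varphi_t^\circ-\varphi_t|$ has mean $O(n^{-1/2})$. Bernstein's inequality and a union bound over the grid give, uniformly over grid points,

$$
\begin{aligned}
(\mathbb P_n-P)\{\omega_{av}(\varphi_t^\circ-\varphi_t)\}&=O_p(n^{-3/4}\sqrt{\log n}),\\
\mathbb P_n\{1(Z=a)|\varphi_t^\circ-\varphi_t|\}&=O_p(n^{-1/2}).
\end{aligned}
$$

The weights are uniformly consistent, so replacing $\omega_{av}$ by $\hat\omega_{av}$ costs $o_p(n^{-1/2})$. Together with (S7) and Lemma 4, this yields

$$
\sqrt n\big[\ell\{\hat\Phi_{av}(t;\varphi_t^\circ)\}-\Lambda^\circ_{av}(t)\big]
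=\{\zeta_n-(\mathrm{Id}-\mathcal K)h\}_{av}(t)+o_p(1) \tag{S8}
$$

uniformly over the grid.

*Step 4: approximation.* Fix $\epsilon>0$. The limit $\zeta$ is tight in $C_0$, and the images of smooth functions under $\mathrm{Id}-\mathcal K$ are dense there. By the portmanteau theorem, there are finitely many smooth functions $h^{(j)}$ such that, with lower limiting probability at least $1-\epsilon$,

$$
\|\zeta_n-(\mathrm{Id}-\mathcal K)h^{(j)}\|_\infty<\epsilon\quad\text{for some }j.
$$

Apply Lemma 3 to each reference $\Lambda+n^{-1/2}h^{(j)}$, with $\eta=4\epsilon/\sqrt n$. By (S8), condition (S3) holds for the selected $j$ outside an event of vanishing probability. On the computed range we therefore have

$$
\|\sqrt n(\hat\Lambda-\Lambda)-h^{(j)}\|_\infty\le4c_*\epsilon+o(1).
$$

We also have

$$
\|h^{(j)}-(\mathrm{Id}-\mathcal K)^{-1}\zeta_n\|_\infty\le\epsilon\,\|(\mathrm{Id}-\mathcal K)^{-1}\|.
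$$

Neither constant depends on $j$ or $\epsilon$, so the expansion follows. Weak convergence follows from Lemma 4, Theorem 2 and the continuous mapping theorem. ∎

### S5. Proof of Proposition 1

Define the square matrices $O_{vu}=P\{U(0)=u\mid L\in v\}$ and $F_{uj}=s_1(t_j\mid u)$. Since $\Sigma=OF$, both are invertible. Write $s_0(r)=(s_0(r\mid u))_u$. Then $S_0(r)=Os_0(r)$, so

$$
s_0(r)=F\Sigma^{-1}S_0(r).
$$

For a switcher, let $q$ be the row vector of probabilities of $U(W_1)$ given $H_1$. By (5),

$$
P(T^0>W_1+r\mid H_1)=qF\Sigma^{-1}S_0(r),\qquad (qF)_j=P(T^1>W_1+t_j\mid H_1).
$$

On $\{Z=0,\ W_1\ge t\}$, consistency gives $1\{T(0)>t\}=1(X>t)$. On $\{W_1<t\}$ we have $W_1+t_j<\tau$, so $T^1$ can be replaced by $X$ in the last display. Splitting the weighted mean of $1\{T(0)>t\}$ over these two events gives the stated equation.

The finite matrix measure $Q\Sigma^{-1}$ has no mass at zero. Hence $\int e^{-\lambda w}\|Q(dw)\Sigma^{-1}\|<1$ for large $\lambda$. The integral operator is then a contraction in the norm $\sup_te^{-\lambda t}\|f(t)\|$, which proves uniqueness. ∎
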